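\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem{claimno}{Claim}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\N}{{\overline N}}
\newcommand{\G}{{\overline G}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\SCFA}{\mathsf{SCFA}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\ran}{range}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rk}
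\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Coll}{Coll}

\title{The Subcompleteness of Prikry-Type Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prikry forcing, Magidor forcing and generalized diagonal Prikry forcing are known to be subcomplete. I prove in $\ZFC$ that every Prikry-type forcing with a countably closed direct extension order is subcomplete, in Jensen's original sense. This covers Radin forcing, the extender-based forcings and Magidor iterations. It is enough that the choosing player wins the cut and choose game on the Boolean completion. After a strongly compact cardinal is L\'evy collapsed to $\omega_2$, this condition is also necessary. Both results have versions for subcompleteness above $\mu$. I also show that the hull condition in Jensen's definition is redundant up to forcing equivalence.
\end{abstract}

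\section*{Introduction}

Jensen's subcomplete forcing notions \cite{Jen} add no reals and can be iterated with revised countable support, yet they may change a cofinality to $\omega$. Jensen showed that Prikry forcing is one of them. Fuchs \cite{FucM} did the same for the Magidor forcing that changes a cofinality to $\omega_1$, and Minden (\cite[Theorem 5.0.3]{Min}, \cite{MinD}) for generalized diagonal Prikry forcing. Minden's proof adapts Jensen's, combining liftups and Barwise theory with a Mathias-style criterion for genericity. She expected many other Prikry-like forcings with such a criterion to be subcomplete. It turns out that no criterion is needed.

\begin{introthm}\label{A}
Every Prikry-type forcing whose direct extension order is countably closed is subcomplete. If the direct extension order is $\mu^+$-closed, the forcing is subcomplete above $\mu$.
\end{introthm}

Some closure has to be assumed, since any forcing is of Prikry type if all extensions are declared direct. The proof uses the closure only to give the player Choose a winning strategy in the cut and choose game of Jech \cite{Jec}. Zapletal \cite[Theorem 1]{Zap} showed that such a strategy makes a forcing semiproper. For subcompleteness, the game gives a sufficient condition that is consistently exact.

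\begin{introthm}\label{B}
If Choose wins the cut and choose game on $\P$, then $\P$ is subcomplete. If $\kappa$ is strongly compact, then after forcing with $\Coll(\omega_1,{<}\kappa)$ the converse holds for every $\P$.
\end{introthm}

Jensen's definition includes a condition on Skolem hulls, and the theorems above verify it. Dropping it gives the $\infty$-subcomplete forcings of Fuchs and Switzer \cite{FS}. The two classes coincide in the model of Theorem \ref{B}. Sakai and Switzer \cite[Section 1.1]{SS} left open whether they always agree up to forcing equivalence, and whether their forcing axioms are equivalent. Both questions have a positive answer.

\begin{introthm}\label{C}
Every $\infty$-subcomplete forcing is forcing equivalent to a subcomplete one, and $\SCFA$ is equivalent to $\infty$-$\SCFA$.
\end{introthm}

Section \ref{sec:prelim} collects the definitions and relates Prikry-type forcing to the game. Section \ref{sec:main} contains the main argument, which derives subcompleteness from a winning strategy. Section \ref{sec:prikry} deduces Theorem \ref{A} and gives examples. These include Minden's theorem without the assumption of normality, and every forcing that adds no bounded subset of a strongly compact cardinal. The converse is proved in Section \ref{sec:converse}, and Theorem \ref{C} in Section \ref{sec:hull}.

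\section{Preliminaries}\label{sec:prelim}

The following conventions are used throughout.
\begin{itemize}
\item A forcing notion $\P$ is a preorder with a greatest element, and $\B$ denotes its Boolean completion. Conditions are compared with elements of $\B$ through the canonical dense map. A generic filter on $\P$ is used interchangeably with the ultrafilter it induces on $\B$. A condition \emph{decides} $a\in\B$ if it lies below $a$ or below $\neg a$.
\item A \emph{partition} is a maximal antichain of $\B$. The \emph{weight} $\delta(\P)$ is the least size of a dense subset of $\P$. No partition is larger than $\delta(\P)$.
\item $\ZFC^-$ is set theory without Powerset, formulated with Collection. A model $N=L_\tau[A]$ carries $A$ as a predicate, so it has a definable well-order. $\Sk^N(X)$ is the Skolem hull of $X$ in $N$.
\item $\sigma:\N\prec N$ means that $\sigma$ is elementary. A bar marks a preimage under $\sigma$.
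\end{itemize}

\subsection{Fullness}

\begin{defn}[Jensen]
A transitive model $\N$ of $\ZFC^-$, taken together with its predicate, is \textbf{\emph{full}} if some $K=L_\gamma(\N)$ is a model of $\ZFC^-$ in which $\N$ is \textbf{\emph{regular}}. This means that $\ran(f)\in\N$ whenever $f\in K$ maps an element of $\N$ into $\N$.
\end{defn}

Applying regularity to $a\mapsto\langle a,f(a)\rangle$ shows that such an $f$ is itself in $\N$. Likewise, any subset in $K$ of an element of $\N$ is in $\N$. Hence a Boolean algebra that is complete in $\N$ is complete in $K$, and it has the same generic filters over the two models.

Full models are supplied by the following consequence of condensation; see \cite[Section 1.2]{Min}.

\begin{fact}\label{fact:full}
Let $N=L_\tau[A]$, where $\tau$ is regular and uncountable and $A\subseteq\tau$. Then $L_{\tau^+}(N)$ witnesses that $N$ is full. So if $\chi$ is large and $Y\preccurlyeq H_\chi$ is countable with $N\in Y$, the transitive collapse of $Y\cap N$ is full.
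\end{fact}

\subsection{Subcomplete Forcing}

\begin{defn}[Jensen]\label{def:sc}
A \textbf{\emph{standard setup}} for $\P$ and a cardinal $\theta$ consists of:
\begin{itemize}
\item a model $N=L_\tau[A]$ of $\ZFC^-$ with $\P\in H_\theta\subseteq N$, $\theta<\tau$ and $A\subseteq\tau$;
\item an embedding $\sigma:\N\prec N$ of a countable full model, with $\theta$, $\P$ and a parameter $s$ in its range;
\item a filter $\G\subseteq\ol\P$ that is generic over $\N$.
\end{itemize}
$\P$ is \textbf{\emph{subcomplete}} if, for all sufficiently large $\theta$, each standard setup has a condition $p\in\P$ such that for every generic $G\ni p$ some $\sigma'\in V[G]$ satisfies:
\begin{enumerate}
\item $\sigma':\N\prec N$;
\item $\sigma'$ agrees with $\sigma$ on $\ol\theta$, $\ol\P$ and $\ol s$;
\item $\Sk^N(\delta(\P)\cup\ran(\sigma'))=\Sk^N(\delta(\P)\cup\ran(\sigma))$;
\item $\sigma'[\G]\subseteq G$.
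\end{enumerate}
For an infinite cardinal $\mu$, $\P$ is \textbf{\emph{subcomplete above $\mu$}} if in setups with $\mu\in\ran(\sigma)$ we can also arrange:
\begin{enumerate}
\item[5.] $\sigma'\rest H_{\ol\mu}^\N=\sigma\rest H_{\ol\mu}^\N$.
\end{enumerate}
Omitting item 3, the \emph{hull condition}, gives the \textbf{\emph{$\infty$-subcomplete}} versions of these notions.
\end{defn}

Item 5 is automatic for $\mu=\omega_1$, because both embeddings are the identity on $H_{\omega_1}^\N$. As in \cite{FS}, the ordinal $\tau$ need not be a cardinal. This convention matters only in Section \ref{sec:hull}.

\subsection{The Cut and Choose Game}

\begin{defn}
Let $0<b\in\B$ and $\lambda\geq2$. In round $n<\omega$ of the game $\game_\lambda(b)$, Cut plays a partition $P_n$ of size at most $\lambda$, and Choose answers with some $a_n\in P_n$. Choose wins if $b\wedge\bigwedge_n a_n>0$. We say that \textbf{\emph{Choose wins $\game_\lambda$ on $\P$}} if she has a winning strategy in $\game_\lambda(b)$ for every $b>0$.
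\end{defn}

The game in Theorem \ref{B} is $\game_2$.

\begin{defn}
$\P$ is of \textbf{\emph{Prikry type}} if it comes with a preorder ${\leq^*}\subseteq{\leq}$, called \emph{direct extension}, such that for all $p\in\P$ and $a\in\B$ some $q\leq^*p$ decides $a$.

The order $\leq^*$ is \textbf{\emph{$\mu^+$-closed below $p$}} if every $\leq^*$-descending sequence of at most $\mu$ direct extensions of $p$ has a $\leq^*$-lower bound. It is \textbf{\emph{countably bounded}} if every $\leq^*$-descending $\omega$-sequence has a $\leq$-lower bound.
\end{defn}

A countably closed direct extension order is countably bounded. The passage from direct extensions to strategies is well known, and I include it for completeness.

\begin{lem}\label{lem:prikry}
\begin{enumerate}
\item Choose wins $\game_2$ on $\P$ if and only if $\B$ is the completion of a Prikry-type forcing whose direct extension order is countably bounded.
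\item Suppose $\P$ is of Prikry type, $\mu$ is infinite, and $\leq^*$ is $\mu^+$-closed below densely many conditions. Then Choose wins $\game_{2^\mu}$ on $\P$.
\end{enumerate}
\end{lem}

\begin{proof}
Given a Prikry-type forcing as in item 1, Choose starts with a condition $p\leq b$. In each round she passes to a direct extension that lies below one piece of the partition, and answers with that piece. A lower bound of these conditions shows that she wins.

Conversely, fix a winning strategy $\Sigma_b$ for each $b>0$. Take as conditions the finite plays $t=\langle b,P_0,a_0,\dots,P_{n-1},a_{n-1}\rangle$ that follow $\Sigma_b$, and put $|t|=b\wedge\bigwedge_{i<n}a_i$, which is nonzero. Let $t\leq t'$ if $|t|\leq|t'|$, and let $t\leq^*t'$ if $t$ continues $t'$. The completion of this preorder is $\B$. One more round of play decides any given $a\in\B$. The union of a $\leq^*$-descending $\omega$-sequence is a play with a nonzero meet $c$, and $\langle c\rangle$ is a lower bound.

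For item 2, Choose starts with some $p\leq b$ below which $\leq^*$ is $\mu^+$-closed. She indexes each partition as $\{a_x\mid x\in I\}$ with $I\subseteq\mathcal P(\mu)$. In $\mu$ steps she finds a direct extension deciding $\bigvee\{a_x\mid\xi\in x\}$ for every $\xi<\mu$. It is compatible with only one $a_x$, so it lies below that piece. She continues as in item 1.
\end{proof}

\section{Subcompleteness from a Winning Strategy}\label{sec:main}

A \textbf{\emph{term}} is a function $f$ whose domain is a partition. Its value $f^g$ under a generic filter $g$ is $f(c)$, for the unique $c\in\dom(f)\cap g$.

The embedding $\sigma'$ will send each $x\in\N$ to $\sigma(f)^G$, for a suitable term $f\in\N$ with $f^\G=x$. The set $\sigma[\G]$ need not have a lower bound, but the image of a single play by Choose's strategy does. So we want terms whose properties are all settled by one play that stays inside $\G$. The next lemma provides them, and it is the only step of the argument that uses fullness.

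\begin{lem}\label{lem:key}
Let $\N=L_{\ol\tau}[\ol A]$ be countable and full, as witnessed by $K$. Suppose that in $\N$, $\ol\B$ is a complete Boolean algebra and $\langle\ol\Sigma_b\mid b>0\rangle$ is a system of winning strategies for Choose in the games $\game_{\ol\lambda}(b)$. Let $Q\in K$ assign to each nonempty finite sequence of terms of $\N$ a partition that has size at most $\ol\lambda$ in $\N$.

Let $\G$ be $\ol\B$-generic over $\N$, and let $\langle x_n\mid n<\omega\rangle$ be any sequence of elements of $\N$. Then there are $b\in\G$ and terms $f_n\in\N$ such that for all $n$:
\begin{enumerate}
\item $f_n^\G=x_n$;
\item the answer $a_n=\ol\Sigma_b\big(Q(f_0),Q(f_0,f_1),\dots,Q(f_0,\dots,f_n)\big)$ is in $\G$.
\end{enumerate}
\end{lem}

\begin{proof}
A \emph{node} is a sequence $t=\langle b,f_0,\dots,f_{n-1}\rangle$, where $0<b\in\ol\B$ and the $f_i$ are terms of $\N$. It determines answers $a_0,\dots,a_{n-1}$ as in item 2. For a generic $g$, call $t$ \emph{$g$-correct} if $b$ and all these answers are in $g$.

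Working in the $\ZFC^-$ model $K[g]$, rank the nodes inductively:
\begin{itemize}
\item If $t$ is not $g$-correct, then $\rk^g(t)=0$.
\item If $t$ is $g$-correct, then $\rk^g(t)$ is the least $\alpha>0$ for which some $x\in\N$ has this property: $\rk^g(t^\frown f)<\alpha$ for all terms $f\in\N$ with $f^g=x$.
\item Nodes that never receive an ordinal have rank $\infty$.
\end{itemize}
A node $t$ of rank $\infty$ is $g$-correct. Moreover, for each $x\in\N$ there is a term $f$ with $f^g=x$ and $\rk^g(t^\frown f)=\infty$, since otherwise Replacement in $K[g]$ would give $t$ an ordinal rank. The lemma therefore follows by recursion on $n$ from the next claim.

\begin{claim}
Some node $\langle b\rangle$ has $\rk^\G(\langle b\rangle)=\infty$.
\end{claim}

\begin{proof}[Pf.]
Suppose not. Then some $b>0$ forces over $K$ that all nodes of length one have ordinal rank.

If $t$ is $g$-correct and has ordinal rank, let $x^g(t)$ be the $\N$-least $x$ witnessing the value of $\rk^g(t)$. Otherwise let $x^g(t)=\emptyset$. In $K$, define $F(t)$ to be the function that sends each nonzero Boolean value $[\![x^{\dot G}(t)=\check x]\!]$, for $x\in\N$, to $x$. Its domain is a partition of $\ol\B$ lying in $K$, hence in $\N$. By regularity $F(t)\in\N$. Thus $F(t)$ is a term of $\N$, and $F(t)^g=x^g(t)$ for every generic $g$.

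Still in $K$, set $t_0=\langle b\rangle$ and $t_{n+1}=t_n{}^\frown F(t_n)$. These nodes determine an infinite play that follows $\ol\Sigma_b$. The play is an $\omega$-sequence in $K$ of elements of $\N$, so it belongs to $\N$. There $\ol\Sigma_b$ is winning, so the meet $c$ of $b$ and all the answers is nonzero.

As $\N$ is countable, there is a generic $g$ containing $c$. Every $t_n$ is $g$-correct, and $t_0$ has ordinal rank because $b\in g$. Since $F(t_n)^g=x^g(t_n)$, induction gives $\rk^g(t_{n+1})<\rk^g(t_n)$ for all $n$. This is impossible.
\end{proof}
This proves the lemma.
\end{proof}

\begin{thm}\label{thm:main}
If Choose wins $\game_2$ on $\P$, then $\P$ is subcomplete. If $\mu$ is infinite and Choose wins $\game_{|H_\mu|}$ on $\P$, then $\P$ is subcomplete above $\mu$.
\end{thm}

\begin{proof}
Let $(\lambda,Z)$ be $(2,\emptyset)$ in the first case and $(|H_\mu|,H_\mu)$ in the second. Take $\theta$ so large that $H_\theta$ contains $Z$, $\lambda$, $\mathcal P(\B)$, all plays of the games $\game_\lambda(b)$ and all systems of strategies for them. Consider a standard setup:
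\begin{itemize}
\item $\P\in H_\theta\subseteq N=L_\tau[A]\models\ZFC^-$;
\item $\sigma:\N\prec N$, where $\N$ is countable and $K$ witnesses its fullness;
\item $\G\subseteq\ol\P$ is generic over $\N$.
\end{itemize}
Enlarge the parameter $s$ so that it includes $\theta$, $\P$ and $Z$. The model $N$ is correct about which strategies are winning. So by elementarity, $\ran(\sigma)$ contains a system $\langle\Sigma_b\mid b>0\rangle$ of strategies that are winning in $V$.

\paragraph{The questions that Cut asks.}
Add to the language of $N$ a constant, interpreted as $\ol s$ in $\N$ and as $s$ in $N$. A \emph{test} is either a formula of this language in the variables $v_0,w_0,v_1,w_1,\dots$, or an expression ``$v_i\in\dot G$''. Fix a recursive list $\langle\psi_n\mid n<\omega\rangle$ of all tests, in which the free variables of $\psi_n$ have index at most $n$.

Let $f_0,\dots,f_n$ be terms of $\N$, and put $u_i=\ran(f_i)$. If $\psi_n$ is a formula, its \emph{value} at these terms is
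\[
\bigvee\Big\{c_0\wedge\dots\wedge c_n\ \Big|\ c_i\in\dom(f_i),\ \N\models\psi_n\big(f_0(c_0),u_0,\dots,f_n(c_n),u_n\big)\Big\}.
\]
If $\psi_n$ is ``$v_i\in\dot G$'', its value is
\[
\bigvee\big\{c\wedge f_i(c)\ \big|\ c\in\dom(f_i),\ f_i(c)\in\ol\P\big\}.
\]
In both cases, the value lies in a generic $g$ exactly when the test is true under the interpretation $v_i\mapsto f_i^g$, $w_i\mapsto u_i$, $\dot G\mapsto g$. Values are defined in the same way over $N$. For each fixed $n$ the definition is first order, so it commutes with $\sigma$.

Let $Q(f_0,\dots,f_n)$ be the coarsest partition whose pieces decide the value of $\psi_n$, and also decide
\[
e_z=\bigvee\{c\in\dom(f_n)\mid f_n(c)=z\}\qquad\text{for each }z\in\ol Z.
\]
The $e_z$ are pairwise disjoint, so this partition has size at most $\ol\lambda$ in $\N$. The function $Q$ is in $K$, because $K$ contains the satisfaction relation of $\N$.

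\paragraph{The condition and the embedding.}
List $\N$ without repetition as $\langle x_n\mid n<\omega\rangle$. Let $b$, $f_n$ and $a_n$ be given by Lemma \ref{lem:key}, and put $u_n=\ran(f_n)$. The partitions $Q(f_0,\dots,f_n)$ and the answers $a_n$ form a play, and $\sigma$ maps each finite initial segment of it to a finite play that follows $\Sigma_{\sigma(b)}$. So its pointwise image is a play in $V$ that follows a winning strategy. Hence there is a condition
\[
p\leq\sigma(b)\wedge\bigwedge_{n<\omega}\sigma(a_n).
\]
Let $G\ni p$ be generic over $V$, and define $\sigma'\in V[G]$ by
\[
\sigma'(x_n)=\sigma(f_n)^G.
\]

\begin{claim}
A test is true in $(\N,\G)$ under $v_i\mapsto x_i$, $w_i\mapsto u_i$ if and only if it is true in $(N,G)$ under $v_i\mapsto\sigma'(x_i)$, $w_i\mapsto\sigma(u_i)$.
\end{claim}

\begin{proof}[Pf.]
Let $d$ be the value of $\psi_n$ at $f_0,\dots,f_n$. The test is true on the left if and only if $d\in\G$, and it is true on the right if and only if $\sigma(d)\in G$. Now $a_n$ decides $d$, with $a_n\in\G$ and $\sigma(a_n)\in G$. So both statements are equivalent to $a_n\leq d$.
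\end{proof}

We can now check the items of Definition \ref{def:sc}. By the Claim, $\sigma'$ is elementary in the language with the added constant, which gives items 1 and 2. The tests ``$v_i\in\dot G$'' give item 4.

For item 5, suppose $x_n=z\in\ol Z$. Then $e_z\in\G$, so $a_n\leq e_z$ and $\sigma(e_z)\in G$. Therefore $\sigma'(x_n)=\sigma(f_n)^G=\sigma(z)$.

It remains to check item 3. Each $u_n$ equals $x_k$ for some $k$, and the test $v_k=w_n$ shows that
\[
\sigma'(u_n)=\sigma(u_n).
\]
Since $x_n\in u_n$, this set contains both $\sigma(x_n)$ and $\sigma'(x_n)$. It is the range of a term, so it has size at most $\delta(\P)$ in $N$. Each of the two hulls in item 3 has $\sigma(u_n)$ and $\delta(\P)$ as elements. Each therefore contains the $N$-least surjection from $\delta(\P)$ onto $\sigma(u_n)$, and so includes $\sigma(u_n)$ as a subset. Thus each hull includes both $\ran(\sigma)$ and $\ran(\sigma')$, and the hulls are equal.
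\end{proof}

The last paragraph works equally well with the supremum of the sizes of partitions in place of $\delta(\P)$. So the hull condition holds for every $\varepsilon$ such that $\P$ is $\varepsilon^+$-c.c., and $\P$ is $\varepsilon$-subcomplete in the sense of Fuchs \cite{FucP}.

\section{Prikry-Type Forcing}\label{sec:prikry}

Since $|H_\mu|\leq2^\mu$, Lemma \ref{lem:prikry} and Theorem \ref{thm:main} give the following form of Theorem \ref{A}.

\begin{thm}\label{thm:prikry}
Let $\P$ be of Prikry type. If $\leq^*$ is countably bounded, then $\P$ is subcomplete. If $\leq^*$ is $\mu^+$-closed below densely many conditions, then $\P$ is subcomplete above $\mu$.
\end{thm}

The following are all of Prikry type with a countably closed direct extension order (see Gitik \cite{Git}), and so they are subcomplete:
\begin{itemize}
\item tree Prikry forcing, and supercompact and strongly compact Prikry forcing;
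\item Magidor forcing and Radin forcing of any length;
\item extender-based Prikry forcing, from one extender or from an $\omega$-sequence of them;
\item Magidor iterations of Prikry-type forcings whose direct extension orders are forced to be countably closed.
\end{itemize}
The theorem also applies to the versions with interleaved collapses, provided that the collapses are countably closed.

\subsection{Generalized Diagonal Prikry Forcing}

Let $D$ be an infinite set of measurable cardinals with $\sup(D\cap\kappa)<\kappa$ for all $\kappa\in D$. For each $\kappa\in D$ let $U(\kappa)$ be a nonprincipal $\kappa$-complete ultrafilter on $\kappa$.

A condition in $\D$ is a pair $(s,A)$. The \emph{stem} $s$ picks an ordinal $s(\kappa)<\kappa$ for finitely many $\kappa\in D$, and $A$ picks a set $A(\kappa)\in U(\kappa)$ for each remaining $\kappa\in D$. An extension may shrink the sets $A(\kappa)$ and may add finitely many points to the stem, taken from the corresponding sets. It is direct if the stem is unchanged.

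Minden \cite[Chapter 5]{Min} proved the next result for normal ultrafilters and regular $\mu$.

\begin{cor}
$\D$ is subcomplete. If $\eta$ is the first limit point of $D$, then $\D$ is subcomplete above $\mu$ exactly when $\mu<\eta$.
\end{cor}

\begin{proof}
We first verify by the usual argument that $\D$ is of Prikry type. Fix $a$ in the completion, and call a stem \emph{decisive} if some condition with that stem decides $a$. Two conditions with the same stem have a common direct extension, so it suffices to show that every stem is decisive.

\begin{claim}
If $s$ is not decisive and $\kappa\in D\setminus\dom(s)$, then the set $E(s,\kappa)$ of $\alpha<\kappa$ for which $s\cup\{\langle\kappa,\alpha\rangle\}$ is not decisive belongs to $U(\kappa)$.
\end{claim}

\begin{proof}[Pf.]
Otherwise there are $Y\in U(\kappa)$ and conditions $p_\alpha=(s\cup\{\langle\kappa,\alpha\rangle\},A_\alpha)$, for $\alpha\in Y$, that decide $a$. There are fewer than $\kappa$ possibilities for $A_\alpha\rest\kappa$. So we may shrink $Y$ to make this restriction and the decision constant. Put $A(\kappa)=Y$, and put $A(\kappa')=\bigcap_{\alpha\in Y}A_\alpha(\kappa')$ at the other coordinates. These sets have measure one, by constancy when $\kappa'<\kappa$ and by completeness when $\kappa'>\kappa$. Every extension of $(s,A)$ whose stem is defined at $\kappa$ extends some $p_\alpha$. So $(s,A)$ decides $a$, a contradiction.
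\end{proof}

Suppose $t$ is not decisive. For $\kappa\in D\setminus\dom(t)$, let $A(\kappa)$ be the intersection of the sets $E(s,\kappa)$ over all non-decisive $s\supseteq t$ with $\dom(s\setminus t)\subseteq\kappa$. There are fewer than $\kappa$ such $s$, so $(t,A)$ is a condition. Adding new points in increasing order of their coordinates shows that no extension of $(t,A)$ has a decisive stem. This is absurd.

Now let $\mu<\eta$. Densely many conditions have a stem defined at each of the finitely many $\kappa\leq\mu$ in $D$, and below these $\leq^*$ is $\mu^+$-closed. So Theorem \ref{thm:prikry} applies. On the other hand, $\D$ adds a new countable subset of $\eta$, and a forcing that is subcomplete above $\mu$ adds no countable subset of $\mu$ \cite[Section 2.2.2]{Min}.
\end{proof}

\subsection{Forcing above a Strongly Compact Cardinal}

Ben-Neria, Goldberg and Kaplan showed that the forcings in the next corollary are of Prikry type; see the account in \cite[Section 1]{BTW}. The strategy is easy to give directly.

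\begin{cor}
If $\kappa$ is strongly compact, then every forcing that adds no bounded subset of $\kappa$ is subcomplete above every $\mu<\kappa$.
\end{cor}

\begin{proof}
Fix $b>0$ and a fine $\kappa$-complete ultrafilter on $\mathcal P_\kappa(\B)$. For each $x\in\mathcal P_\kappa(\B)$ the hypothesis gives a nonzero $c_x\leq b$ deciding all members of $x$. If Cut plays a partition of size less than $\kappa$, then almost every $x$ includes it. So there is one piece that lies above $c_x$ for almost every $x$, and Choose answers with this piece. After $\omega$ rounds, some $c_x$ lies below all her answers. Thus she wins $\game_\lambda$ for all $\lambda<\kappa$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Consistency of the Converse}\label{sec:converse}

The converse of Theorem \ref{thm:main} fails in $L$. There Namba forcing is subcomplete \cite[Section 3.3]{Jen}, while by \cite[Theorem 3]{Zap} a forcing on which Choose wins $\game_2$ adds no $\omega$-sequence of ordinals. However, a local form of the converse is provable, and a reflection argument makes it global.

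\begin{defn}
Choose \textbf{\emph{wins locally at $\mu$}} on $\P$ if the following holds. For every $b>0$ and every family $\mathcal A$ of at most $\mu$ partitions, each of size at most $\mu$, she has a winning strategy in the version of $\game_\mu(b)$ in which Cut must play from $\mathcal A$.
\end{defn}

\begin{lem}\label{lem:local}
If $\P$ is $\infty$-subcomplete above $\mu$, then Choose wins locally at $\mu$ on $\P$.
\end{lem}

\begin{proof}
Given $b$ and a nonempty $\mathcal A$, fix a surjection $h:\mu\to\bigcup\mathcal A$. Take a sufficiently large $\theta$, and take $N\supseteq H_\theta$ and $\chi$ as in Fact \ref{fact:full}, with $\tau>\theta$.

Choose builds conditions $b\geq p_0\geq p_1\geq\cdots$ and an increasing chain of countable $Y_n\preccurlyeq H_\chi$. She begins with $N,\theta,\P,\mu,h,b,p_0\in Y_0$, and for each $Y_n$ she fixes a list of the dense open subsets of $\P$ that belong to it. When Cut plays $P_n$, she picks $p_{n+1}\leq p_n$ that lies below some $a_n\in P_n$ and belongs to the first $n$ sets of each list made so far. She answers $a_n$, and puts $p_{n+1}$ and $a_n$ into $Y_{n+1}$.

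At the end, let $Y=\bigcup_nY_n$ and let $\sigma:\N\cong Y\cap N$ invert the transitive collapse. Then $\N$ is full, and the $\ol p_n$ generate a filter $\G$ that is generic over $\N$. Apply the hypothesis with $s=\langle h,b\rangle$ to get a condition $p$. Let $G\ni p$ be generic, and let $\sigma'$ be the resulting embedding.

Each $a_n$ is $h(\xi)$ for some $\xi\in Y\cap\mu$. So items 2 and 5 give $\sigma'(\ol a_n)=a_n$. Hence $a_n\geq\sigma'(\ol p_{n+1})\in G$, and similarly $b\in G$. As $G$ was arbitrary, $p\leq b\wedge\bigwedge_na_n$.
\end{proof}

The proof of the next lemma is a game reflection argument of the kind studied by K\"onig \cite{Kon}. Starting from a supercompact cardinal, Zapletal \cite[Theorem 4]{Zap} obtained a model in which Choose wins on every $\aleph_1$-distributive algebra. Levine \cite{Lev} extended this to algebras that add no subset of $\omega_1$.

\begin{lem}\label{lem:reflect}
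Let $\kappa$ be strongly compact, let $\mu<\kappa$ be regular and uncountable, and let $H\subseteq\Coll(\mu,{<}\kappa)$ be generic. In $V[H]$, if Choose wins locally at $\mu$ on $\P$, then she wins $\game_\mu$ on $\P$.
\end{lem}

\begin{proof}
In $V[H]$, fix $b>0$ and a function $e$ from some cardinal $\nu\geq\kappa$ onto the set of partitions of size at most $\mu$. Let $j:V\to M$ be the ultrapower by a fine $\kappa$-complete ultrafilter on $\mathcal P_\kappa(\nu)$. Then $j$ has critical point $\kappa$, and there is $Y\in M$ with $j[\nu]\subseteq Y\subseteq j(\nu)$ and $|Y|^M<j(\kappa)$.

Write $j(\Coll(\mu,{<}\kappa))=\Coll(\mu,{<}\kappa)\times\R$. As $M$ is closed under $\omega$-sequences, $\R$ is countably closed in $V$, and it remains so in $V[H]$. If $H'\subseteq\R$ is generic over $V[H]$, then $j$ lifts to $j:V[H]\to M'=M[H][H']$.

In $M'$, the set $\mathcal A=j(e)[Y]$ is a family of at most $\mu$ partitions of $j(\B)$, each of size at most $\mu$. It contains $j(P)=j[P]$ for every $P\in\ran(e)$. By elementarity, Choose has a strategy $\Sigma^*\in M'$ that wins the game for $j(b)$ restricted to $\mathcal A$. In $V[H][H']$ define
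\[
\Sigma(P_0,\dots,P_n)=j^{-1}\big(\Sigma^*(j(P_0),\dots,j(P_n))\big).
\]
If a play in $V[H]$ follows $\Sigma$, then its image under $j$ is a play in $M'$ that follows $\Sigma^*$. So $j(b\wedge\bigwedge_na_n)>0$, and Choose wins the original play.

Back in $V[H]$, let $r\in\R$ force that $\dot\Sigma$ is a strategy that wins all plays of $V[H]$ following it. Choose builds a descending sequence below $r$ that decides the successive answers of $\dot\Sigma$, and she gives these answers. A lower bound forces that the resulting play follows $\dot\Sigma$, so she wins it.
\end{proof}

\begin{thm}\label{thm:converse}
In the model $V[H]$ of Lemma \ref{lem:reflect}, the following are equivalent for every forcing $\P$:
\begin{enumerate}
\item $\P$ is subcomplete above $\mu$.
\item $\P$ is $\infty$-subcomplete above $\mu$.
\item Choose wins $\game_\mu$ on $\P$.
\end{enumerate}
If $\mu=\omega_1$, they are also equivalent to each of the following:
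\begin{enumerate}
\item[4.] $\P$ is subcomplete.
\item[5.] $\P$ is $\infty$-subcomplete.
\item[6.] Choose wins $\game_2$ on $\P$.
\item[7.] $\P$ has the same completion as a Prikry-type forcing whose direct extension order is countably bounded.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $1\Rightarrow2$ is trivial, and $2\Rightarrow3$ combines Lemmas \ref{lem:local} and \ref{lem:reflect}. Since $|H_\mu|=\mu$ in $V[H]$, Theorem \ref{thm:main} gives $3\Rightarrow1$.

For $\mu=\omega_1$, the remark after Definition \ref{def:sc} gives $1\Leftrightarrow4$ and $2\Leftrightarrow5$. Clearly $3\Rightarrow6$, and Theorem \ref{thm:main} gives $6\Rightarrow4$. Finally, $6\Leftrightarrow7$ is Lemma \ref{lem:prikry}.
\end{proof}

This completes the proof of Theorem \ref{B}. If $\P$ adds no subset of $\omega_1$, then Choose wins locally at $\omega_1$, by following one condition that decides all the relevant pieces. So in the model for $\mu=\omega_1$, every such forcing is subcomplete.

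The Prikry-type forcing in item 7 is built from finite plays, and its direct extension order is not countably closed.

\begin{question}
Is it consistent that every subcomplete forcing has the same completion as a Prikry-type forcing with a countably closed direct extension order?
\end{question}

\section{The Hull Condition}\label{sec:hull}

A ranking like the one in Lemma \ref{lem:key} can recover the hull condition for any $\infty$-subcomplete forcing, at the cost of increasing the weight. The \emph{lottery sum} $\oplus_\delta\P$ consists of $\delta$ pairwise incompatible copies of $\P$ below a new greatest element. It is forcing equivalent to $\P$, and the forcing axiom for it implies the forcing axiom for $\P$. So Theorem \ref{C} follows from the next result.

\begin{thm}\label{thm:hull}
If $\P$ is $\infty$-subcomplete, then $\oplus_\delta\P$ is subcomplete for some cardinal $\delta$.
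\end{thm}

\begin{proof}
Pick $\delta=|H_\delta|$ with $\P\in H_\delta$, large enough to serve as $\theta$ in the definition of $\infty$-subcompleteness for $\P$. The sum $\oplus_\delta\P$ has weight $\delta$. A generic for it amounts to a generic for $\P$ and an index, and the index can be absorbed into $s$. So it suffices to take a standard setup for $\P$ with $\theta>2^\delta$ and $\delta\in\ran(\sigma)$, and to satisfy items 1--4 with $\delta$ in place of $\delta(\P)$. Let $s$ include $\theta$, $\P$ and $\delta$, and let $K=L_\gamma(\N)$ witness the fullness of $\N=L_{\ol\tau}[\ol A]$. Call a set \emph{small} if the model under discussion gives it size at most $\delta$, or at most $\ol\delta$ in the case of $\N$.

\paragraph{Collapsing the hull.}
Following Jensen, let $k:N_0\cong C=\Sk^N(\delta\cup\ran(\sigma))$, where $N_0=L_{\tau_0}[A_0]$ is transitive, and put $\sigma_0=k^{-1}\circ\sigma$. We have $H_\delta\cup\{\delta\}\subseteq C$, so $k$ is the identity on this set. An element of $C$ defined from $\sigma(x)$ and ordinals below $\delta$ lies in $\sigma(u)$, where $u$ collects the elements defined in the same way from $x$ and ordinals below $\ol\delta$. Hence $N_0=\bigcup_{u\in\N}\sigma_0(u)$.

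It is enough to find a condition forcing that some $\sigma_1:\N\prec N_0$ satisfies $\sigma_1(\ol s)=\sigma_0(\ol s)$, $\sigma_1[\G]\subseteq G$, and
\begin{equation}\label{eq:cover}
\text{each }\sigma_0(x)\text{ belongs to a small set in }\ran(\sigma_1).
\end{equation}
Indeed, $\sigma'=k\circ\sigma_1$ then has its range inside $C$, and by \eqref{eq:cover} its hull includes $\ran(\sigma)$.

\paragraph{Ranking finite approximations.}
Let $\langle\varphi_n\mid n<\omega\rangle$ recursively list the tests from the proof of Theorem \ref{thm:main} that do not mention the $w_i$, with the free variables of $\varphi_n$ among $v_0,\dots,v_n$. In $N_0$ the added constant is interpreted as $\sigma_0(\ol s)$. The following definitions apply to $M=\N$ and a generic $g$, working in $K[g]$. They also apply to $M=N_0$ and a generic $g=G$, working in $V[G]$.

Let $y\subseteq\omega$ be in $M$, and let $e$ be a finite sequence from $M$.
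\begin{itemize}
\item $e$ is \emph{$y$-legal} if for each $n<|e|$, the test $\varphi_n$ holds of $e$ in $(M,g)$ exactly when $n\in y$.
\item For $z\in M$, a \emph{reply} to $(e,z)$ is a finite sequence from $M$ that properly extends $e$ and has a small entry containing $z$.
\item If $e$ is not $y$-legal, then $\rk_y(e)=0$. Otherwise $\rk_y(e)$ is the least $\alpha>0$ such that, for some $z$, all replies to $(e,z)$ have rank less than $\alpha$. It is $\infty$ if there is no such $\alpha$.
\end{itemize}
For $M=\N$, let $R_y$ be the set of sequences of ordinal rank, and write $e<_ye'$ if $\rk_y(e)<\rk_y(e')$.

\begin{claimno}\label{cl:props}
The following hold in $(\N,\G)$.
\begin{enumerate}
\item[(a)] If $e$ is not $y$-legal, then $e\in R_y$ and $e$ has no $<_y$-predecessor.
\item[(b)] Suppose all replies to $(e,z)$ are in $R_y$. Then $e\in R_y$, and whenever $d'<_yd<_ye$, some reply $e'$ to $(e,z)$ has $d'<_ye'$.
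\item[(c)] Every $e$ has a small set $u$ with this property: for each $y$ such that $e$ is $y$-legal and in $R_y$, there is $z\in u$ such that all replies $e'$ to $(e,z)$ satisfy $e'\in R_y$ and $e'<_ye$.
\end{enumerate}
\end{claimno}

\begin{proof}[Pf.]
Item (a) is immediate. Item (b) holds because $\rk_y(e)\leq\sup_{e'}(\rk_y(e')+1)$, where $e'$ ranges over the replies to $(e,z)$. For (c), let $z_y$ be the $\N$-least witness to the value of $\rk_y(e)$. In $K$, collect all values that some condition forces some $z_y$ to take. The reals and the conditions of $\N$ each form a small set, so by regularity this collection is a small set of $\N$.
\end{proof}

\begin{claimno}\label{cl:transfer}
There is $p\in\P$ such that for every generic $G\ni p$, the model $V[G]$ contains relations $R^*$ and $<^*$ and an embedding
\[
\pi:(\N,\G,\ol s,\text{legality},R,<)\prec(N_0,G,\sigma_0(\ol s),\text{legality},R^*,<^*).
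\]
Here $y$ counts as an argument of each of the last three relations.
\end{claimno}

\begin{proof}[Pf.]
Let $\ol F\subseteq\N$ record which conditions force over $K$ each instance of legality, of $R$ and of $<$. Then $\ol F\in K$, and the three relations are definable in $(\N,\ol F,\G)$. Using the canonical well-order of $\N$, code $\ol A$ and $\ol F$ on the even and odd ordinals of a single set $\ol A^*\subseteq\ol\tau$. By regularity, $\N^*=L_{\ol\tau}[\ol A^*]$ is a model of $\ZFC^-$ with the same universe as $\N$. It is full, since $L_\gamma(\N^*)=K$.

Put $A^*=\bigcup_{\beta<\ol\tau}\sigma_0(\ol A^*\cap\beta)$ and $N^*=L_{\tau_0}[A^*]$. By regularity again, $L_\beta[\ol A^*]\preccurlyeq\N^*$ for unboundedly many $\beta<\ol\tau$. These structures belong to $\N$. Their images under $\sigma_0$ form an elementary chain whose union is $N^*$ and has universe $N_0$. Therefore $\sigma_0:\N^*\prec N^*$, and the even part of $A^*$ codes $A_0$.

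Since $H_\delta\subseteq N^*$ and $\delta<\tau_0$, this is a standard setup for $\P$ and $\delta$. So $\infty$-subcompleteness gives $p$ such that for every generic $G\ni p$ there is $\pi:\N^*\prec N^*$ in $V[G]$ with $\pi(\ol s)=\sigma_0(\ol s)$ and $\pi[\G]\subseteq G$. By the forcing theorem, $\pi:(\N^*,\G)\prec(N^*,G)$. Interpret the definitions of the three relations in $(N^*,G)$. The first of them yields true legality, because legality for sequences of any fixed length is first order.
\end{proof}

\paragraph{Building the embedding.}
Fix $G$ and $\pi$ as in Claim \ref{cl:transfer}. By elementarity, (a)--(c) hold for $R^*$ and $<^*$, and for all reals $y$ of $N_0$. In $V$, list $\N$ without repetition as $\langle x_n\mid n<\omega\rangle$, and let
\[
r=\{n\mid(\N,\G)\models\varphi_n(x_0,\dots,x_n)\}.
\]
Then $r\in H_\delta\subseteq N_0$. The sequences $e_n=\pi(\langle x_i\mid i<n\rangle)$ are all $r$-legal. From now on, $\rk_r$ is the true rank for $(N_0,G)$, computed in $V[G]$.

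By (a), (b) and induction on $\rk_r$, a sequence of ordinal rank lies in $R^*_r$ and starts no infinite $<^*_r$-descending chain.

Suppose that $e_n\in R^*_r$. Take $u=x_m$ as in (c) for $\langle x_i\mid i<n\rangle$, so that $\pi(u)$ satisfies (c) for $e_n$. If $n'>\max(n,m)$, then $e_{n'}$ is a reply to $(e_n,z)$ for every $z\in\pi(u)$. Hence $e_{n'}\in R^*_r$ and $e_{n'}<^*_re_n$. Repeating this step produces an infinite descending chain. It follows that the empty sequence $e_0$ has rank $\infty$.

A sequence of rank $\infty$ is legal, and for each $z$ it has a reply of rank $\infty$. Starting from $e_0$, take such replies successively for $z=\sigma_0(x_0),\sigma_0(x_1),\dots$. Their union is an infinite sequence $e\in V[G]$ that satisfies exactly the tests $\varphi_n$ with $n\in r$. So $\sigma_1(x_n)=e(n)$ defines an elementary embedding of $\N$ into $N_0$ with $\sigma_1(\ol s)=\sigma_0(\ol s)$ and $\sigma_1[\G]\subseteq G$. The choice of replies ensures \eqref{eq:cover}.
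\end{proof}

Fuchs and Switzer \cite[Question 3.6]{FS} ask whether every $\infty$-subcomplete forcing is itself subcomplete, with no change of weight. Theorem \ref{thm:converse} shows that a positive answer is consistent relative to a strongly compact cardinal. I do not know whether it is provable in $\ZFC$.

\end{document}
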